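\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Main Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Positivity on blowups along general nonspecial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integers $k$ for which $kH-E$ is nef, and those for which it is big, on the blowup of $\pp^r$, $r\geq 4$, along a very general nonspecial curve of large degree.
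\end{abstract}

\maketitle

\section{Introduction}

How often another curve can meet a given curve in projective space, and how singular a hypersurface can be along it, are governed by the nef and big cones of the blowup. We study these cones for a curve in general position.

\begin{question}
Let $X$ be the blowup of $\pp^r$ over $\cc$ along a very general curve $C$ of degree $d$ and genus $g$, with hyperplane class $H$ and exceptional divisor $E$. For which integers $k$ is $kH-E$ nef? For which is it big?
\end{question}

We work in the range $d\geq g+r$. The smooth curves of degree $d$ and genus $g$ in $\pp^r$ with $H^1(\O_C(1))=0$ are called \defi{nonspecial}. They form an irreducible family, and ``very general'' refers to this family.

There is a numerical constraint. Since $\deg N_C=(r+1)d+2g-2$, we have
\[
\varphi(t):=(tH-E)^r=t^r-rdt+(r+1)d+2g-2 .
\]
This polynomial is increasing for $t\geq d^{1/(r-1)}$. When $d$ is large it has a root in that range, which we denote by
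\[
\alpha=(rd)^{1/(r-1)}+O(1).
\]
If $kH-E$ is nef, then $tH-E$ is ample for every $t>k$, and so $k\geq\alpha$. We prove that for $r\geq4$ and large $d$ the number $\alpha$ decides both questions.

\begin{thm}\label{main}
Fix $r\geq 4$. For all but finitely many $(d,g)$ with $d\geq g+r$, if $C\subset\pp^r$ is a very general nonspecial curve of degree $d$ and genus $g$ and $k$ is an integer, then
\[
kH-E \text{ is nef} \iff k\geq\alpha,
\qquad\qquad
kH-E \text{ is big} \iff k>\alpha .
\]
\end{thm}

Let $s(C)$ and $\gamma(C)$ be the infima of the real $t$ for which $tH-E$ is nef and big, respectively. The first is the reciprocal of the Seshadri constant of $C$ \cite{paoletti}, and equals $\lim \operatorname{reg}(\I_C^n)/n$ by \cite{cel}. The second is the Waldschmidt constant of the homogeneous ideal $\mathfrak p$ of $C$.

\begin{cor}\label{maincor}
In the situation of Theorem \ref{main},
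\[
\lfloor\alpha\rfloor\leq\gamma(C)\leq s(C)\leq\lceil\alpha\rceil .
\]
For each $r$ there are infinitely many $(d,g)$ for which $\alpha$ is an integer. For these, $\gamma(C)=s(C)=\alpha$, the variety $X$ is not a Mori dream space, and the symbolic Rees algebra $\bigoplus_n\mathfrak p^{(n)}$ is not finitely generated.
\end{cor}

For blowups at general points, questions of this kind go back to Nagata \cite{nagata}, whose theorem on a square number of points was carried to higher dimensions by Evain \cite{evain}. Divisors with all multiplicities equal to one were treated by Xu \cite{xu} and K\"uchle \cite{kuchle} on surfaces, and by Angelini \cite{angelini} on $\pp^3$. The recent preprints \cite{openai} show that Seshadri constants at sufficiently many very general points are maximal. For disjoint linear spaces, Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite{dhst} conjectured that the Waldschmidt constant is the root analogous to $\alpha$. They verified this for $(r-1)^{r-2}$ lines by placing the lines on a hypersurface of degree equal to that root.

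Work on irreducible curves has concentrated on small degree or special position: see Blanc and Lamy \cite{bl} for $4H-E$ on blowups of $\pp^3$, Gould and Liu \cite{gl} for rational normal curves and curves on a quadric, and Duarte Guerreiro and Zikas \cite{dz} for the Mori dream property of blowups along space curves. For general curves of large degree, the maximal rank theorem of Ballico and Ellia \cite{be} bounds $s(C)$ by about $(r!\,d)^{1/(r-1)}$. This exceeds $\alpha$ by a factor which grows linearly with $r$.

Our proof is an induction on the ambient dimension, for which we need the following notion.

\begin{defin}
Let $V$ be a smooth projective variety of dimension $m\geq1$, let $Z\subsetneq V$ be a closed subscheme which is a local complete intersection (lci), not necessarily of pure dimension, and let $L$ be a line bundle. Write $D=L-E$ on $\Bl_ZV$, and $v(V,Z,L)=D^m$. The triple $(V,Z,L)$ is \defi{good} if
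\[
D^m\geq0\ \Longrightarrow\ D\text{ is nef},
\qquad\text{and}\qquad
D^m\leq0\ \Longrightarrow\ h^0(\I_Z^n\otimes L^n)=O(n^{m-2}).
\]
\end{defin}

\begin{prop}\label{mainprop}
Let $r\geq4$ and $d\geq g+r$, with $d$ large in terms of $r$. If $C$ is a very general nonspecial curve of degree $d$ and genus $g$, and $k$ is an integer with $|k-\alpha|\leq1$, then $(\pp^r,C,\O(k))$ is good.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{main} and Corollary \ref{maincor}]
We have $\varphi(\lfloor\alpha\rfloor)\leq0\leq\varphi(\lceil\alpha\rceil)$. Hence $\lceil\alpha\rceil H-E$ is nef and $\lfloor\alpha\rfloor H-E$ is not big. For an integer $k>\alpha$, the divisor $kH-E$ is then nef with positive top self-intersection, so it is big. This gives the theorem and the displayed inequalities.

Suppose that $\alpha$ is an integer and put $D=\alpha H-E$. Then $D^{r-1}\cdot H=\alpha^{r-1}-d>0$. If a multiple of $D$ were basepoint-free, its image would have dimension at least $r-1$, contradicting $h^0(nD)=O(n^{r-2})$. Thus $D$ is nef but not semiample, so $X$ is not a Mori dream space and its Cox ring is not finitely generated \cite{hk}. The Cox ring is generated over $\bigoplus_n\mathfrak p^{(n)}$ by the equation of $E$, so this algebra is not finitely generated either.

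Finally, given a large even integer $k$, take the least even $d$ for which $(rk-r-1)d-k^r+2$ is nonnegative, and call this number $2g$. Then $g<rk$, while $d\sim k^{r-1}/r$. So $d\geq g+r$ and $\alpha=k$.
\end{proof}

Two lemmas allow us to check goodness on a degenerate object, one piece at a time.

\begin{lem}\label{special}
Let $(V_t,Z_t,L_t)$ be a family of triples over an irreducible variety, with $V_t$ varying smoothly and $Z_t$ flatly. If one member is good, then so is a very general member.
\end{lem}
\begin{proof}
Let $\I$ be the ideal of the total family of subschemes. As the fibers are lci, the sheaves $\I^n/\I^{n+1}$ are locally free on that family. So the powers $\I^n$ are flat over the base and commute with base change. The blowups therefore form a flat family, and $v$ is constant. Now use semicontinuity of $h^0$ for each $n$, and the fact that nefness on one fiber implies nefness on a very general fiber \cite[Proposition 1.4.14]{laz}.
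\end{proof}

\begin{lem}\label{restrict}
Let $(V,Z,L)$ be a triple with $\dim V\geq2$ and $Z$ reduced. Let $\sum W_i\in|L|$ be a reduced divisor with smooth components $W_i$. Suppose that each irreducible component of $Z$ lies in exactly one $W_i$, and that each $Z_i=Z\cap W_i$ is lci and different from $W_i$. Put $v_i=v(W_i,Z_i,L)$. Then
\[
v(V,Z,L)=\sum v_i .
\]
If all $(W_i,Z_i,L)$ are good, and the $v_i$ are all nonnegative or all nonpositive, then $(V,Z,L)$ is good.
\end{lem}
\begin{proof}
Let $f\in H^0(\I_Z\otimes L)$ define $\sum W_i$. It vanishes to order exactly one along each component of $Z$. The algebra $\bigoplus\I_Z^n/\I_Z^{n+1}$ is locally a polynomial ring over the reduced ring $\O_Z$, so the class of $f$ in it is a nonzerodivisor.

This has two consequences. First, the section of $D$ given by $f$ vanishes on no component of $E$. Its divisor is thus the sum of the strict transforms $\Bl_{Z_i}W_i$. This gives the formula for $v$, and shows that $D$ is nef as soon as it is nef on each strict transform. Second, $(\I_Z^n:f)=\I_Z^{n-1}$ locally, whence
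\[
h^0(\I_Z^n\otimes L^n)\leq h^0(\I_Z^{n-1}\otimes L^{n-1})+\sum_i h^0(W_i,\I_{Z_i}^n\otimes L^n).
\]
By the hypothesis on signs, $v\geq0$ forces all $v_i\geq0$, and $v\leq0$ forces all $v_i\leq0$. In the first case $D$ is nef. In the second, we sum the inequality over $n$.
\end{proof}

We will degenerate $C$ into a singular complete intersection of $r-3$ hypersurfaces of degree $k$, namely a union of $k^{r-3}$ linear spaces of dimension three. Each of these contains part of the curve, and meets the rest in isolated points. Section \ref{p3} shows that such configurations of curves and points in $\pp^3$ are good. Section \ref{pr} constructs a degeneration in which each configuration is general and the numbers $v_i$ all have one sign.

The specialization onto quadrics in Section \ref{p3} is in the tradition of Hirschowitz \cite{hirschowitz}. The device of moving a curve onto a singular variety so that the pieces of a problem balance exactly appears, for normal bundles, in Vogt \cite[\S3]{vogt}. The generality statement in Section \ref{pr} rests on a theorem of Larson \cite{larson}.

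\begin{rem}
When $\alpha$ is not an integer, one expects $\gamma(C)=s(C)=\alpha$ as well, but we do not prove this. We also do not treat special curves, or the case $r=3$, in which the isolated points that drive our argument are absent.
\end{rem}

We will twice use the following consequence of the integrality of network flows \cite{baranyai}, which we call \defi{matrix rounding}: the entries of a real matrix can each be replaced by their floor or ceiling in such a way that every row sum and column sum is also replaced by its floor or ceiling.

\section{Curves and Points in $\pp^3$}\label{p3}

Throughout this section we fix $r\geq4$ and a constant $c$, and implied constants depend only on these. We set $p=\lfloor 2k/5\rfloor$. Our aim is the following statement.

\begin{prop}\label{space}
Let $Z\subset\pp^3$ be a very general disjoint union of
\begin{enumerate}[\upshape(i)]
\item nonspecial curves $K_1,\dots,K_p$, where $K_i$ has degree $e_i$ with $|e_i-5k/(2r)|\leq c$, and genus $0$ or $e_i-3$;
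\item at most $ck$ lines;
\item $n_j$ points on a plane $\Pi_j$, for $1\leq j\leq(r-3)(k-1)$, where $|n_j-k^2/r|\leq ck$.
\end{enumerate}
If $k$ is large, then $(\pp^3,Z,\O(k))$ is good.
\end{prop}

The planes are part of the very general data, which form an irreducible family once the numerical invariants are fixed. We begin with two lemmas about a surface $S\subset\pp^3$ which is a plane or a smooth quadric.

\begin{lem}\label{surface}
Let $M$ be a line bundle on $S$, let $\Gamma\in|M|$ be a smooth irreducible curve of positive genus, and let $F\subset\Gamma$ be a finite set. Let $a_j\in\{1,2\}$, and let $m_j$ be integers, not all zero, with $0\leq m_j<a_j\deg\Gamma$. Take very general curves $B_j\in|\O_S(a_j)|$ and very general sets $P_j\subset B_j$ of $m_j$ points. Then $(S,F\cup\bigcup P_j,M)$ is good.
\end{lem}
\begin{proof}
By Lemma \ref{special} we may specialize $P_j$ to a subset of $B_j\cap\Gamma$. Write $P=F\cup\bigcup P_j$. By Lemma \ref{restrict} it is enough that $(\Gamma,P,M)$ be good, which holds unless $M|_\Gamma(-P)$ is torsion.

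Say $m_1>0$. Any two points of $\Gamma$ lie on a member of $|\O_S(a_1)|$, and $\Gamma$ has positive genus. So for very general $B_1$ there are $x,y\in B_1\cap\Gamma$ with $x-y$ not torsion. Since $0<m_1<\#(B_1\cap\Gamma)$, there are two choices of $P_1$ which differ by exchanging $x$ and $y$. They cannot both make $M|_\Gamma(-P)$ torsion.
\end{proof}

\begin{lem}\label{free}
Let $1\leq a<b$, let $Q$ be a general quadric, and let $K\subset Q$ be a general curve of type $(a,b)$. Then $(Q\cap S,K\cap S)$ is general among pairs consisting of a curve $B\in|\O_S(2)|$ and a set of $(a+b)\deg S$ points on $B$.
\end{lem}
\begin{proof}
Put $B=Q\cap S$. Since $H^1(\O_Q(a-\deg S,b-\deg S))=0$, curves of type $(a,b)$ cut a complete linear system on $B$. If $S$ is a plane, then $B$ is a conic and we are done. Otherwise $B$ is an elliptic quartic. A general line bundle $A$ of degree two on $B$ is cut by a ruling of a smooth quadric containing $B$, and the other ruling cuts $H-A$. As that quadric varies, the class $aA+b(H-A)$ is general in its degree, because $a\neq b$.
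\end{proof}

\begin{proof}[Proof of Proposition \ref{space}]
We first specialize the curves. Take $K_i$ to be a general curve of type $(1,e_i-1)$ or $(2,e_i-2)$, according to its genus, on a general quadric $Q_i$. These curves are nonspecial. Divide the lines into $O(1)$ groups of at most $k/2$, and specialize each group to general lines of one ruling of a further general quadric. Add general planes to these $p+O(1)$ quadrics until the total degree is $k$. We let $S$ run over the resulting collection of planes and quadrics.

The curves remain pairwise disjoint. Let $C_0$ be their union, of degree $e=k^2/r+O(k)$. Let $C_S$ be the part of $C_0$ contained in $S$, of degree $e_S\leq 5k/8+c$; it is empty when $S$ is a plane. Put
\[
M_S=\O_S(k)(-C_S),\qquad w_S=M_S^2-(e-e_S)\deg S .
\]
These invariants are as follows:
\[
\begin{array}{c|c|c}
S & M_S\cdot H & w_S\\ \hline
\text{plane} & k & k^2-k^2/r+O(k)\\
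\text{quadric} & 2k-e_S & 2k^2-2ke_S-2k^2/r+O(k)
\end{array}
\]
Since $5/8+1/r<1$, for large $k$ we obtain
\begin{equation}\label{room}
0<w_S/k\leq M_S\cdot H-k/r+O(1).
\end{equation}
By Lemma \ref{restrict},
\[
w:=\sum_S w_S=v(\pp^3,C_0,\O(k))=k^3-3ke+O(k^2)=\frac{r-3}{r}k^3+O(k^2).
\]

Next we specialize the points. Apply matrix rounding to the numbers $n_jw_S/w$, obtaining nonnegative integers $n_{jS}$ with $\sum_Sn_{jS}=n_j$. We have
\[
n_{jS}=\frac{w_S}{(r-3)k}+O(1)<M_S\cdot H
\]
by \eqref{room}. Move $n_{jS}$ of the points of $\Pi_j$ to general positions on $\Pi_j\cap S$. Then every component of $Z$ lies on exactly one $S$. Moreover $Z\cap S$ is the disjoint union of $C_S$ and a reduced finite set $P_S$, and
\[
v(S,Z\cap S,\O(k))=w_S-\sum_jn_{jS}.
\]
The sum on the right is the floor or ceiling of $\theta w_S$, where $\theta=\sum_j n_j/w$ is independent of $S$. So these numbers are all nonnegative if $\theta\leq1$, and all nonpositive if $\theta\geq1$.

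The specialized data form an irreducible family. By Lemmas \ref{special} and \ref{restrict}, it remains to show, for one $S$ at a time, that $(S,Z\cap S,\O(k))$ is good for some member of this family. As $C_S$ is a Cartier divisor, this is the same as goodness of $(S,P_S,M_S)$.

Fix $S$, $C_S$, and the lines together with their quadrics. Let $F\subset P_S$ be the set cut by the lines not contained in $S$, and let $A\subset S$ be the curve cut by the quadrics carrying those lines. Then $A$ is a nodal curve of bounded degree and genus, and $F$ lies in its smooth locus. Consider
\[
0\to M_S(-A)\to\I_F\otimes M_S\to M_S|_A(-F)\to0 .
\]
For large $k$, the left term is globally generated and has no $H^1$. The right term has degree at least $2M_S\cdot H-k\geq k$ on each component of $A$, so it too is globally generated. Hence $\I_F\otimes M_S$ is globally generated, and a general section cuts a smooth curve $\Gamma\supset F$. It is irreducible of positive genus, being a plane curve of large degree or a curve of large bidegree on a quadric.

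The remaining points of $P_S$ are of two kinds. There are $n_{jS}<\deg\Gamma$ points on each $\Pi_j\cap S$. There are also $e_i\deg S<2\deg\Gamma$ points on $Q_i\cap S$, for each $Q_i\neq S$. These sets vary independently, and by Lemma \ref{free} each is general on a general curve of its class. Lemma \ref{surface} now completes the proof.
\end{proof}

\section{Curves in $\pp^r$}\label{pr}

We now take $d,g,k$ as in Proposition \ref{mainprop}, with implied constants depending only on $r$. We keep $p=\lfloor2k/5\rfloor$ and put $R=k^{r-3}$. The estimate for $\alpha$ gives
\[
d/R=k^2/r+O(k).
\]
Choose very general hyperplanes $H_{a,i}\subset\pp^r$, for $1\leq a\leq r-3$ and $1\leq i\leq k$. Each of the $R$ \defi{indices} $I=(i_1,\dots,i_{r-3})$ determines a linear space
\[
\Lambda_I=H_{1,i_1}\cap\dots\cap H_{r-3,i_{r-3}}\simeq\pp^3 .
\]
Write $I\sim J$ if $I$ and $J$ differ in exactly one coordinate. In that case $\Pi_{IJ}=\Lambda_I\cap\Lambda_J$ is a plane. For fixed $I$ these are $(r-3)(k-1)$ very general planes in $\Lambda_I$, one for each hyperplane $H_{a,i}$ not containing $\Lambda_I$.

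We first construct the dual graph of the degenerate curve. In all our graphs, each vertex lies over an index, and each edge joins vertices over indices $I\sim J$. To such an edge we attach a general point $x\in\Pi_{IJ}$, called its \defi{node}. Multiple edges are allowed. We call a graph \defi{independent} if the map
\begin{equation}\label{glue}
\bigoplus_{\text{vertices}}H^0(\O_{\Lambda_I}(1))\longrightarrow\bigoplus_{\text{edges}}\O(1)|_x ,
\end{equation}
which takes the difference of the two values at each node, is surjective.

\begin{lem}\label{skeleton}
For each $0\leq b\leq3pR-r$, there is a connected independent graph with $p$ vertices over each index, all valences $O(1)$, and first Betti number $b$.
\end{lem}
\begin{proof}
Take vertices $(I,j)$ with $1\leq j\leq p$. Join $(I,j)$ to $(J,j')$ by three edges whenever $|j-j'|\leq1$, $I\sim J$, and the differing coordinates of $I$ and $J$ are at most two apart. This graph is connected, with bounded valences. We claim that the kernel of \eqref{glue} is $H^0(\O_{\pp^r}(1))$.

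An element of the kernel is a collection of linear forms which agree on $\Pi_{IJ}$ for every pair of joined vertices. Fix $j$. We show by descending induction on $a$ that on each $W=H_{1,i_1}\cap\dots\cap H_{a,i_a}$ these forms come from a single linear form. Suppose that we have forms $\lambda_i$ on the spaces $W_i=W\cap H_{a+1,i}$. If $0<|i-i'|\leq2$, then $\lambda_i$ and $\lambda_{i'}$ agree on a collection of planes spanning $W_i\cap W_{i'}$, hence on this intersection. So $\lambda_1$ and $\lambda_2$ extend to a common form $\lambda$ on $W$. For $i=3,4,\dots$ in turn, $\lambda_i$ agrees with $\lambda$ on the two hyperplanes $W_i\cap W_{i-1}$ and $W_i\cap W_{i-2}$ of $W_i$, hence on $W_i$. We obtain a linear form on $\pp^r$ for each $j$. The forms for consecutive $j$ agree on planes spanning $\pp^r$, which proves the claim.

The linear functionals given by the edges therefore span a space of dimension $4pR-r-1$. The $pR-1$ functionals of a spanning tree are independent. Extend them to a basis by $3pR-r$ further edges, and keep the tree together with $b$ of these.
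\end{proof}

Let $\one_I$ denote the indicator function of an index $I$.

\begin{lem}\label{flow}
Let $\beta$ be an integer-valued function on the indices, with sum zero and $|\beta|\leq B$ for an integer $B$. Then $\beta$ is a sum of terms $\one_J-\one_I$ with $I\sim J$, in which each index occurs at most $2(r-3)B$ times.
\end{lem}
\begin{proof}
View $\beta$ as a matrix whose columns correspond to the first coordinate and whose rows correspond to the remaining coordinates. Replace each entry by the average of its row, and apply matrix rounding. The result $\beta'$ has the same row sums as $\beta$, has column sums zero, and satisfies $|\beta'|\leq B$. Working within rows, we can write $\beta-\beta'$ as a sum of terms $\one_J-\one_I$ using each index at most $2B$ times. Now apply induction on the number of coordinates to each column of $\beta'$.
\end{proof}

Suppose that each vertex $K$ of a graph is given a degree $d_K$ and a genus $g_K$. Let $d_I$ be the total degree, and $\nu_I$ the total valence, of the vertices over $I$. Define
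\begin{equation}\label{vI}
v_I=k^3-(3k-4)d_I+\sum_{K\text{ over }I}(2g_K-2)-\sum_{J\sim I}d_J+\nu_I .
\end{equation}
This will be the contribution of $\Lambda_I$ to $\varphi(k)$.

\begin{lem}\label{graph}
There is a connected graph $G$, with degrees and genera, having the following properties.
\begin{enumerate}[\upshape(a)]
\item Over each index there are $p$ \defi{main vertices}. Each has $d_K=5k/(2r)+O(1)$, genus $0$ or $d_K-3$, and valence $O(1)$. The subgraph on the main vertices is independent.
\item The other vertices are \defi{lines}, of degree $1$ and genus $0$, and $O(k)$ of them lie over each index. A line has valence one or two. Its edges lead to main vertices over distinct indices.
\item We have $\sum d_K=d$ and $\sum g_K+b_1(G)=g$. Also $d_I=k^2/r+O(k)$ for each $I$.
\item The numbers $v_I$ are all nonnegative or all nonpositive.
\end{enumerate}
\end{lem}
\begin{proof}
Fix integers $d_I$ with sum $d$, pairwise differing by at most one. Put $e=\lfloor d/(pR)\rfloor=5k/(2r)+O(1)$. We will single out $q$ main vertices to have degree $e$, and call the other main vertices \defi{adjustable}. There are two cases.

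\smallskip
\emph{Case 1: $g\leq d/2$.} Write $g=q(e-3)+b$ with $0\leq b<e-3$. The $q$ chosen vertices will have genus $e-3$, adjustable vertices will have genus $0$, and lines will have valence one.

\emph{Case 2: $g>d/2$.} Since $d-g\geq r$, we can write $d-g=3pR+q(e-3)-b$ with $q\geq0$ and $0\leq b\leq3pR-r$. The $q$ chosen vertices will have genus $0$, adjustable vertices will have genus $d_K-3$, and lines will have valence two.
\smallskip

In both cases $q(e-3)\leq d/2$, so $q\leq(\frac12+o(1))pR$. Start with the graph of Lemma \ref{skeleton} for this $b$, and spread the $q$ chosen vertices as evenly as possible over the indices. At least $p/3$ vertices over each index are adjustable. Whenever lines are added, we choose the adjustable degrees over $I$, as equal as possible, so that the total degree stays $d_I$. With $O(k)$ lines over $I$, these degrees are $e+O(1)$.

Condition (c) then holds whatever lines are added. This is immediate in Case 1. In Case 2, with $\ell$ lines in all,
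\[
\sum g_K+b_1(G)=(d-qe-\ell)-3(pR-q)+(b+\ell)=g .
\]

Before lines are added, \eqref{vI} shows that $v_I-v_J=O(k)$ for all $I,J$. So there is an integer-valued function $\beta=O(k)$ with sum zero such that the integers $v_I+\beta(I)$ pairwise differ by at most one. Such integers satisfy (d). By Lemma \ref{flow}, it is enough to realize each change $\one_J-\one_I$ with $I\sim J$ by adding lines.

In Case 1, a line over $I$ joined to a vertex over $J$ changes $v$ by exactly $\one_J-\one_I$.

In Case 2, a line over $I$ joined to vertices over $J$ and $J'$ changes $v$ by
\[
T(I;J,J')=\one_J+\one_{J'}-2\cdot\one_I ,
\]
because it also lowers the total genus of the adjustable vertices over $I$ by one. Given $I\sim J$, choose distinct indices $A,B\neq J$ by adding $1$, $2$ or $3$ modulo $k$ to the coordinate of $I$ in which it differs from $J$. Then
\[
\one_J-\one_I=T(A;J,B)+T(I;A,B)+T(B;A,I).
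\]

In either case, each index is involved in $O(k)$ lines. Distributing their edges evenly among the $p$ main vertices over that index keeps the valences bounded.
\end{proof}

To realize $G$ by a curve we need the following theorem, which applies in particular to general nonspecial curves of degree at least $9$ and genus at most the degree minus three.

\begin{thm}[{\cite[Theorem 1.4]{larson}}]\label{larson}
A general Brill--Noether curve $K\subset\pp^3$ satisfies $H^1(N_K(-2))=0$, except when its degree and genus are $(4,1)$, $(5,2)$, $(6,2)$, $(6,4)$, $(7,5)$ or $(8,6)$.
\end{thm}

We pass from this to other divisors by discarding points and deforming, as in \cite[Lemma 1.5]{vogt}.

\begin{lem}\label{through}
Let $e\geq9$ and $0\leq h\leq e-3$. Let $P\subset\pp^3$ consist of at most $e$ points, each general on one of a collection of general planes. Then $P$ lies on a smooth nonspecial curve $K$ of degree $e$ and genus $h$ with $H^1(N_K(-1)(-P))=0$.
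\end{lem}
\begin{proof}
Let $K_0$ be a general such curve, $\Pi$ a transverse plane, and $P_0\subset K_0\cap\Pi$ a set of the same size as $P$. The inclusion $N_{K_0}(-2)\subset N_{K_0}(-1)(-P_0)$ has cokernel of finite length. So $H^1(N_{K_0}(-1)(-P_0))=0$ by Theorem \ref{larson}, and hence also $H^1(N_{K_0}(-P_0))=0$. The map from pointed curves to tuples of points is therefore smooth at $(K_0,P_0)$, and the conclusion holds for all tuples in a Zariski neighborhood of $P_0$. The choices of the planes and of $P$ form an irreducible family, which contains the member with all planes equal to $\Pi$ and $P=P_0$. So a general $P$ lies in this neighborhood.
\end{proof}

Let $\U$ be the space of curves $C=\bigcup K$ with marked nodes, subject to the following conditions.
\begin{enumerate}[\upshape(U1)]
\item Each vertex of $G$ over $I$ corresponds to a smooth nonspecial curve $K\subset\Lambda_I$ of the assigned degree and genus. It is transverse to each plane $\Pi_{IJ}$, and none of its points lies on two of these planes.
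\item Each edge corresponds to a point of $\Pi_{IJ}$ where its two curves meet. These nodes are distinct, and there are no other incidences between components.
\item With these nodes, the map \eqref{glue} for the subgraph on the main vertices is surjective.
\item If $K$ is a main component and $P_K$ is its set of nodes, then $H^1(N_K(-1)(-P_K))=0$.
\end{enumerate}
Here and below $N_K$ is the normal bundle of $K$ in $\Lambda_I$.

Near a node there are analytic coordinates on $\pp^r$ in which the hyperplanes through the node are $x_1=0$, $x_2=0$ and $y_j=0$, the first two having the same subscript $a$, and
\begin{equation}\label{local}
\I_C=(x_1x_2,\ y_1,\dots,y_{r-4},\ z_1,z_2).
\end{equation}
It follows that $Z_I=C\cap\Lambda_I$ is the disjoint union of the components over $I$ and a reduced finite set. That set consists of the points of the planes $\Pi_{IJ}$ which lie on components over $J$ and are not nodes. There are $k^2/r+O(k)$ of them on each plane, and $\sum_{J\sim I}d_J-\nu_I$ in all. So $Z_I$ has the numerical form of Proposition \ref{space}, with $c$ depending only on $r$. Since $\deg N_K=4d_K+2g_K-2$, we also get
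\[
v(\Lambda_I,Z_I,\O(k))=v_I .
\]

\begin{lem}\label{realize}
There is a curve $C\in\U$ such that $(\Lambda_I,Z_I,\O(k))$ is good for every $I$.
\end{lem}
\begin{proof}
We first check that $\U$ is nonempty. Choose general nodes, so that (U3) holds, and general lines through them. A line has at most two nodes, on distinct planes, so these are general lines in their spaces $\Lambda_I$. By Lemma \ref{through}, each main vertex is realized by a curve $K\supset P_K$ satisfying (U4). Then $N_K(-P_K)$ is $0$-regular, so it is globally generated and has no $H^1$. A general deformation of $K$ fixing $P_K$ is consequently transverse to the planes, and away from $P_K$ it avoids any given closed set of dimension at most one. Choose the main components successively, each avoiding the intersections of pairs of planes, the other nodes, and the components already chosen. This gives (U1) and (U2).

At a point $x\in K\cap\Pi_{IJ}$, transversality identifies $N_K|_x$ with $T_x\Pi_{IJ}$. The components are unobstructed, and the incidence conditions defining $\U$ have differential
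\[
\bigoplus_KH^0(N_K)\longrightarrow\bigoplus_{\text{nodes}}T_x\Pi_{IJ}.
\]
Every node lies on a main component, so this map is surjective by (U4). Thus $\U$ is smooth, and its tangent vectors are the collections of sections $\sigma_K\in H^0(N_K)$ which agree at the nodes.

Fix $I$. We claim that $C\mapsto Z_I$ is a smooth map from $\U$ to the space of configurations in $\Lambda_I$ with the planes $\Pi_{IJ}$ fixed. Suppose that we are given sections $\sigma_K$ for the components over $I$, and a tangent vector to the appropriate plane at each isolated point of $Z_I$. A line not over $I$ meets $\Lambda_I$ at most once. Choose a section on it having the required value at that point, if there is one. Each node on a line or on a component over $I$ now has a well-defined value; assign the value zero to the other nodes. For a main component $K$ not over $I$, it remains to find a section with prescribed values on $P_K\cup(K\cap\Lambda_I)$. This set is contained in the sum of $P_K$ and a plane section of $K$, so (U4) provides one. The claim follows.

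Since the planes $\Pi_{IJ}$ are very general, Proposition \ref{space} shows that the configurations which are not good lie in a countable union of proper closed subsets. Their preimages in $\U$ are nowhere dense, and we choose $C$ outside all of them, for all $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Take $C$ as in Lemma \ref{realize}. We show by descending induction on $a$ that $(W,C\cap W,\O(k))$ is good for every
\[
W=H_{1,i_1}\cap\dots\cap H_{a,i_a},
\]
and that its invariant $v$ is the sum of the $v_I$ with $\Lambda_I\subset W$. The case $a=r-3$ is the lemma.

For $a<r-3$, consider the divisor $\sum_i(W\cap H_{a+1,i})\in|\O_W(k)|$. By (U1) and \eqref{local}, the scheme $C\cap W$ and its intersections with the components of this divisor are reduced and lci. Each curve in $C\cap W$ lies in exactly one $H_{a+1,i}$. An isolated point of $C\cap W$, on a component $K$ of $C$, lies on a hyperplane defining $W$ which does not contain $K$. By (U1), every other hyperplane of our collection through this point contains $K$. So the point also lies in exactly one $H_{a+1,i}$. The signs are uniform by Lemma \ref{graph}(d), and Lemma \ref{restrict} completes the induction. Taking $a=0$, we find that $(\pp^r,C,\O(k))$ is good.

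The curve $C$ is connected and nodal, of degree $d$ and arithmetic genus $g$. Its components are nonspecial. The gluing conditions for sections of $\O_C(1)$ are independent: this is (U3) for the nodes between main components, and a linear form on a line takes arbitrary values at two points. Hence $H^1(\O_C(1))=0$, and the Euler sequence gives $H^1(T_{\pp^r}|_C)=0$. Every deformation of the abstract curve $C$ therefore extends to an embedded one. In particular, $C$ is a flat limit of smooth nonspecial curves of degree $d$ and genus $g$. By Lemma \ref{special}, a very general such curve gives a good triple.
\end{proof}

\end{document}
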